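\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Reach}{\mathrm{AffReach}}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title{The complexity of reachability under affine maps of the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that reachability under one-dimensional affine maps is $\PSPACE$-complete, both over $\Z$ and over $\N$. In this problem one is given integers $x,y$ and finitely many maps $z\mapsto az+b$ with binary encoded integer coefficients, and the question is whether some composition of the maps sends $x$ to $y$. There are no control states. For every fixed integer $k$ with $|k|\ge3$, three maps of slope $k$ suffice for the lower bound, whereas for two maps of slope $k$ the problem over $\Z$ lies in $\Sigma_2^p$. The same construction shows that the target discounted-sum problem with three weights and discount factor $1/k$, $k\ge3$, is $\PSPACE$-complete. Finally, reachability over $\Z$ becomes $\NP$-complete if the maps generate a non-trivial translation.
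\end{abstract}

\maketitle

\section{Introduction}

\subsection{Affine reachability}
Let $F$ be a finite set of maps $z\mapsto az+b$ with $a,b\in\Z$. Starting from an integer $x$, we may apply maps from $F$ in any order and as often as we like. The \emph{affine reachability problem} asks whether a given integer $y$ can be obtained. In the version over $\N$, all intermediate values must be non-negative. Fremont \cite{Fre13} gave doubly exponential algorithms for both versions, proved $\NP$-hardness, and left the exact complexity open. Several richer models have been classified:
\begin{itemize}
\item For finite-state machines with one integer register and polynomial updates, reachability is $\PSPACE$-complete \cite{FGH13}. This places affine reachability over $\Z$ in $\PSPACE$. Jaax and Kiefer \cite{JK20} showed that affine updates are enough for the lower bound, as long as control states are available.
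\item Without control states, $\PSPACE$-hardness was shown for polynomial maps by Niskanen \cite{Nis17}. Ko, Niskanen and Potapov \cite{KNP21} extended it to quadratic maps in dimension one and to affine maps in dimension two.
\item Membership in rational subsets of the group of maps $z\mapsto q^iz+b$ with $i\in\Z$ and $b\in\Z[1/q]$ is $\PSPACE$-complete \cite{CCZ20}. Here the input contains a finite automaton that restricts the order of the maps.
\end{itemize}
For affine maps in dimension one without states, the gap between $\NP$ and $\PSPACE$ remained. This case is closely tied to decision problems for triangular $2\times2$ matrices \cite{JK20}. For arbitrary $2\times2$ integer matrices, mortality has recently been shown to be undecidable \cite{QSDL26}.

The first main result of this paper closes the gap: affine reachability is $\PSPACE$-complete over $\Z$ and over $\N$ (Theorem~\ref{thm-main}). Hardness holds for three maps with an arbitrary fixed common slope $k$, $|k|\ge3$. Over $\Z$, the number three is optimal for such a slope unless $\PSPACE=\Sigma_2^p$ (Proposition~\ref{prop-two}).

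The lower bounds listed above use a control state, a second coordinate or a non-linear polynomial to exclude wrong choices. We instead take three maps whose constant terms are incongruent modulo $k$, so that a run is determined by its last value. Read backwards, the run is a feedback shift register implemented by integer arithmetic, in the spirit of Klapper and Goresky \cite{KG97}. With three digits, the feedback can be non-linear. The difficulty is that the same feedback is applied at every position, so that each gate of a simulated network also sends signals along the wires of all other gates. Most of these stray signals can be kept apart by a Sidon-type choice of positions. The others collide at every fan-out, and we cancel them by negative feedback.

\subsection{Discounted sums}
The \emph{target discounted-sum problem} of Boker, Henzinger and Otop \cite{BHO15} asks whether a rational number can be written as an infinite sum $\sum_i w_i\lambda^i$ with all $w_i$ taken from a given finite set of weights. In geometric terms, it is the membership problem for a self-similar subset of the line. They settle decidability when $\lambda=1/k$ for an integer $k$. Our second result is that for every $k\ge3$ the problem is $\PSPACE$-complete with three weights, while with two weights it is in $\coNP$ (Theorem~\ref{thm-sums}).

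\subsection{Systems with a translation}
Most of the work in Fremont's algorithm concerns sets $F$ that contain a translation $z\mapsto z+m$, because only translations allow a run to return from arbitrarily large values. Our last result shows that over $\Z$ this is the easier case: it is $\NP$-complete (Theorem~\ref{thm-translation}). The idea of computing modulo $m$ and treating negative slopes separately is taken from \cite{Fre13}. We add certificates of polynomial size for the resulting, exponentially long, runs. They rely on the reachability lemma of Babai and Szemer\'edi \cite{BS84}.

\section{Preliminaries}

All integers in an input are encoded in binary, and hardness refers to polynomial time many-one reductions. We use Savitch's theorem without further mention; see \cite{AB09} for this and for the complexity classes that appear below.

\subsection{Affine maps}\label{sec-maps}
An \emph{affine map} is a map $g(z)=az+b$ with $a,b\in\Z$, and $a$ is its \emph{slope}. It is a \emph{translation} if $a=1$ and a \emph{reflection} if $a=-1$. A word $w=g_1g_2\cdots g_n$ over a set $F$ of affine maps denotes the map that applies $g_1$ first and $g_n$ last. A \emph{run} is a sequence $z_0,\dots,z_n$ with $z_i=g_i(z_{i-1})$ and $g_i\in F$. It is a \emph{cycle} if $n\ge1$ and $z_n=z_0$. For $D\in\{\Z,\N\}$, the problem $\Reach(D)$ is the following:
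\begin{description}
\item[Input] A finite set $F$ of affine maps and $x,y\in D$.
\item[Question] Is there a run from $x$ to $y$ with all values in $D$?
\end{description}
For upper bounds we may assume that no slope is zero. Indeed, we can guess the last constant map of the run, if there is one, and start from its value.

\subsection{Cellular automata}
Let $\Gamma$ be a finite alphabet, $\delta\colon\Gamma^2\to\Gamma$ a rule given by its table, and $c_0\colon\Z/n\Z\to\Gamma$ a configuration, where $n\ge2$. Define
\[
c_{j+1}(i)=\delta\bigl(c_j(i),c_j(i+1)\bigr).
\]
We call $c_0$ \emph{recurrent} if $c_j=c_0$ for some $j\ge1$. The next lemma is a variant of the standard simulation of Turing machines by cellular automata.

\begin{lemma}\label{lem-ca}
Given $\Gamma$, $\delta$ and $c_0$, it is $\PSPACE$-hard to decide whether $c_0$ is recurrent.
\end{lemma}

\begin{proof}
Take a deterministic polynomial space machine and an input word. Build a new machine, working on polynomially many cells $1,\dots,n$, as follows. It starts on a blank tape in a special state $q_0$, writes the input word and simulates the given machine. On rejection it idles forever. On acceptance it erases the tape, returns to the first cell and enters $q_0$. The state $q_0$ is not entered in any other way.

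Store the state together with the scanned symbol. Configurations are then cyclic words over an alphabet $\Gamma_0$, and a step is described by a local rule $f\colon\Gamma_0^3\to\Gamma_0$. Let $\Gamma$ be the disjoint union of $\Gamma_0$ and $\Gamma_0^2$. For $\alpha,\beta,\gamma\in\Gamma_0$ put $\delta(\alpha,\beta)=(\alpha,\beta)$ and $\delta((\alpha,\beta),(\beta,\gamma))=f(\alpha,\beta,\gamma)$, and choose the other values arbitrarily. If $c_0$ is the initial configuration, then $c_{2j}$ is the $j$-th configuration of the machine rotated by $j$ cells, and $c_{2j+1}$ consists of pairs. So $c_0$ can only recur if the input is accepted. Conversely, if the machine is back in its initial configuration after $j\ge1$ steps, then $c_{2jn}=c_0$.
\end{proof}

\subsection{Straight-line programs}
A \emph{straight-line program} over $F$ is a list of words, each of which is empty, is a letter from $F$, or is specified as the concatenation of two earlier words. It represents the last word of the list. Given such a program and a modulus $m$, we can compute the two coefficients of the represented map modulo $m$ in polynomial time.

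\begin{theorem}[reachability lemma \cite{BS84}]\label{thm-bs}
Let $G$ be a finite group generated by $S$, and let $g\in G$. There is a sequence of at most $(1+\log_2|G|)^2$ elements ending in $g$ in which every element belongs to $S$, is the inverse of an earlier element, or is the product of two earlier elements.
\end{theorem}

An inverse is a $(|G|-1)$-th power. By repeated squaring, $g$ is therefore represented by a straight-line program over $S$ of size $O((1+\log|G|)^3)$.

\section{Affine reachability is PSPACE-complete}

This section is devoted to the following theorem.

\begin{theorem}\label{thm-main}
The problems $\Reach(\Z)$ and $\Reach(\N)$ are $\PSPACE$-complete. For every fixed $k\in\Z$ with $|k|\ge3$, both are already $\PSPACE$-hard for sets of three maps of slope $k$.
\end{theorem}

Before proving it, we note that the third map is needed.

\begin{proposition}\label{prop-two}
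For sets of two maps with a common slope $k$, $|k|\ge3$, the problem $\Reach(\Z)$ belongs to $\Sigma_2^p$.
\end{proposition}

\begin{proof}
Let $f_i(z)=kz+b_i$ for $i=0,1$, and let $d=|b_1-b_0|>0$. Put
\[
c=-\frac{b_0+b_1}{2(k-1)},\qquad \rho=\frac{d}{2(|k|-1)},\qquad H=[c-\rho,c+\rho].
\]
Since $f_i(z)-c=k(z-c)\pm d/2$, we have
\[
|f_i(z)-c|-\rho\ \ge\ |k|\,\bigl(|z-c|-\rho\bigr).
\]
An integer outside $H$ has distance at least $1/(2k^2)$ from $H$. Hence a run to $y$ that has left $H$ does not return, and it ends after polynomially many further steps.

The interval $H$ is shorter than $d$, and the $j$-th value of any run from $x$ is congruent to $f_0^j(x)$ modulo $d$. Let $z_0=x$. For $j\ge1$, let $z_j$ be the unique integer in $H$ with this residue, if there is one. It can be computed from the binary encoding of $j$ by repeated squaring. A shortest run from $x$ to $y$ consists of $z_0,\dots,z_s$ for some $s\le d$, followed by polynomially many steps. We guess $s$ and these last steps, and check that they lead from $z_s$ to $y$. We then verify for all $j<s$ that $z_j$ and $z_{j+1}$ exist and that $z_{j+1}\in\{f_0(z_j),f_1(z_j)\}$.
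\end{proof}

The lower bound in Theorem~\ref{thm-main} will follow from a statement about cycles.

\begin{proposition}\label{prop-cycle}
Fix $k\in\Z$ with $|k|\ge3$. From $\Gamma$, $\delta$ and $c_0$ one can compute in polynomial time affine maps $f_0,f_1,f_2$ of slope $k$ and integers $x,y$ such that
\begin{enumerate}[(i)]
\item $f_\sigma(z)\equiv\sigma \pmod k$ for all $z\in\Z$ and $\sigma\in\{0,1,2\}$,
\item $f_\sigma(y)=x$ for some $\sigma$, and
\item $x$ lies on a cycle if and only if $c_0$ is recurrent.
\end{enumerate}
\end{proposition}

By (i), every integer is of the form $f_\sigma(z)$ for at most one pair $(\sigma,z)\in\{0,1,2\}\times\Z$. We refer to this as the \emph{uniqueness of predecessors}.

\subsection{Proof of Proposition~\ref{prop-cycle}}
We pass from the cellular automaton to a network, from the network to a recurrence, and from the recurrence to affine maps.

\medskip\noindent
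\textbf{Step 1:} A network with restricted fan-out.
Let $h\ge2$ be minimal with $2^h\ge2|\Gamma|$. We define a directed graph with node set $V$.
\begin{itemize}
\item For each $i\in\Z/n\Z$ and $\gamma\in\Gamma$ there is a complete binary tree $\mathcal T(i,\gamma)$ of depth $h$, with edges directed away from the root.
\item For each $i$ and $\gamma,\gamma'\in\Gamma$ there is an \emph{and-node} $[i,\gamma,\gamma']$. It has one incoming edge from a leaf of $\mathcal T(i,\gamma)$ and one from a leaf of $\mathcal T(i+1,\gamma')$. Its only outgoing edge leads to the root of $\mathcal T(i,\delta(\gamma,\gamma'))$.
\end{itemize}
By the choice of $h$, we can arrange that every leaf has at most one outgoing edge. The tree nodes that are not leaves are called \emph{splitters}. The graph has no loops or multiple edges, and splitters are the only nodes with more than one outgoing edge.

The \emph{threshold} $\theta(v)$ is $2$ for and-nodes and $1$ for all other nodes. We define the set $A_r$ of nodes that are \emph{active} in round $r$. For $r<0$ it is empty, and $A_0$ consists of the roots of the trees $\mathcal T(i,c_0(i))$. For $r\ge1$, a node $v$ belongs to $A_r$ if at least $\theta(v)$ of its in-neighbours belong to $A_{r-1}$. We write $\chi_r$ for the characteristic function of $A_r$.

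Let $p=h+2$. Induction on the round shows that, for all $j\ge0$:
\begin{itemize}
\item for $0\le d\le h$, the set $A_{jp+d}$ consists of the nodes of depth $d$ in the trees $\mathcal T(i,c_j(i))$, $i\in\Z/n\Z$;
\item the set $A_{jp+h+1}$ consists of the nodes $[i,c_j(i),c_j(i+1)]$, $i\in\Z/n\Z$.
\end{itemize}
In particular, a node $v$ never has more than $\theta(v)$ active in-neighbours. Moreover, if $u$ is a child of a splitter $w$, then
\begin{equation}\label{eq-copy}
\chi_r(u)=\chi_{r-1}(w)\qquad\text{for all } r\in\Z.
\end{equation}

\medskip\noindent
\textbf{Step 2:} Simulating the network by a single recurrence.
We first work in the free abelian group $\Z^V$ with basis $V$. A \emph{tap} is a vector $\tau\in\Z^V$ together with a weight $\omega(\tau)$ and a lag $\ell(\tau)$. There are two kinds:
\begin{itemize}
\item for each edge $u\to v$, the \emph{edge tap} $v-u$, with weight $1$ and lag $1$;
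\item for each splitter $w$ with children $u_1,u_2$, the \emph{correction tap} $u_1+u_2-2w$, with weight $-1$ and lag $2$.
\end{itemize}
A \emph{pulse} is a pair $(a,\tau)$ of a node and a tap. It \emph{hits} the vector $a+\tau$. A \emph{site} is a node or a vector that is hit by some pulse.

\begin{lemma}\label{lem-sites}
Every site $\xi$ is of exactly one of the following types.
\begin{enumerate}[(1)]
\item $\xi$ is a node $v$. It is hit precisely by the pulses $(u,v-u)$, where $u\to v$ is an edge.
\item $\xi=u_1+u_2-w$ for a splitter $w$ with children $u_1,u_2$. It is hit precisely by $(u_1,u_2-w)$, $(u_2,u_1-w)$ and $(w,u_1+u_2-2w)$.
\item $\xi$ is not a node and is hit by a single pulse, whose tap is an edge tap.
\item $\xi$ is hit by a single pulse, whose tap is a correction tap.
\end{enumerate}
\end{lemma}

\begin{proof}
A pulse $(a,v-u)$ hits the node $v$ if $a=u$. Otherwise it hits a vector whose only negative coefficient is $-1$, at $u$. A pulse $(a,u_1+u_2-2w)$ hits $u_1+u_2-w$ if $a=w$. Otherwise it hits a vector whose only negative coefficient is $-2$, at $w$.

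So the sites without a negative coefficient are of type (1). A site with a coefficient $-2$ determines first $w$ and then $a$, and is of type (4). Each remaining site has the form $v_1+v_2-u$ with nodes $v_1,v_2\ne u$. It can only be hit by $(v_1,v_2-u)$ if $u\to v_2$ is an edge, by $(v_2,v_1-u)$ if $u\to v_1$ is an edge, and by $(u,v_1+v_2-2u)$ if $u$ is a splitter with children $v_1,v_2$. In the last case all three pulses exist, and the site is of type (2). Otherwise either $v_1=v_2$ or only one of the two edges exists, and the site is of type (3).
\end{proof}

Define the \emph{bias} $\beta(\xi)$ of a site to be $2-\theta(\xi)$ for type (1), $0$ for types (2) and (3), and $1$ for type (4). Thus $\beta(\xi)\in\{0,1\}$.

Next we place the sites on a line, using the classical power sum construction of Sidon-type sets. Write $V=\{v_1,\dots,v_\nu\}$, put $M=5\nu^5+1$, and let $\lambda\colon\Z^V\to\Z$ be the homomorphism with
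\[
\lambda(v_i)=\sum_{j=1}^5 i^jM^{j-1}.
\]
This map is injective on sites. Indeed, every site can be written as a sum of three nodes minus a sum of two nodes. So an equality $\lambda(\xi)=\lambda(\xi')$ gives two multisets of five nodes with the same sum under $\lambda$. The base-$M$ digits of this sum are the first five power sums of the indices. By Newton's identities the two multisets are equal, and hence $\xi=\xi'$.

Let $\Lambda=\lambda(v_\nu)$ and $L=5\Lambda+1$. These numbers are polynomial in $\nu$. For $r\ge0$ and a site $\xi$ put
\[
\pos(r,\xi)=rL+2\Lambda+\lambda(\xi).
\]
Then $rL\le\pos(r,\xi)<(r+1)L$, and $\pos$ is injective. The \emph{delay} of a tap $\tau$ is $\ell(\tau)L+\lambda(\tau)$. It lies between $1$ and $3L$, and for every node $a$ we have
\begin{equation}\label{eq-delay}
\pos(r,a)+\ell(\tau)L+\lambda(\tau)=\pos\bigl(r+\ell(\tau),\,a+\tau\bigr).
\end{equation}
We define three integer sequences:
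\begin{itemize}
\item $\kappa_j$, for $j\ge1$, is the sum of the weights of all taps with delay $j$;
\item $\beta_t$, for $t\ge0$, is $\beta(\xi)$ if $t=\pos(r,\xi)$, and is $0$ if $t$ is not of this form;
\item $\iota_t$, for $t\ge0$, is $1$ if $t=\pos(0,v)$ with $v\in A_0$, and is $0$ otherwise.
\end{itemize}
Note that $(\beta_t)$ has period $L$. The recurrence is
\begin{equation}\label{eq-rec}
\sigma_t=\beta_t+\iota_t+\sum_{\substack{0\le s<t\\ \sigma_s=2}}\kappa_{t-s}\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem-digits}
For all $t\ge0$ we have $\sigma_t\in\{0,1,2\}$. Moreover, $\sigma_t=2$ if and only if $t=\pos(r,v)$ for some $r\ge0$ and $v\in A_r$.
\end{lemma}

\begin{proof}
We use induction on $t$. By the induction hypothesis and \eqref{eq-delay}, we have $\sigma_t=0$ unless $t=\pos(r,\xi)$ for some $r$ and some site $\xi$. In that case, since all delays are positive,
\[
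\sigma_t=\beta(\xi)+\iota_t+\sum_{(a,\tau)\text{ hits }\xi}\omega(\tau)\,\chi_{r-\ell(\tau)}(a).
\]
We go through the types in Lemma~\ref{lem-sites}.

Let $\xi=v$ be a node. For $r=0$ we get $\sigma_t=2-\theta(v)+\chi_0(v)$. All nodes of $A_0$ have threshold $1$, so the claim holds. For $r\ge1$, the value $\sigma_t$ is $2-\theta(v)$ plus the number of in-neighbours of $v$ in $A_{r-1}$. This number is at most $\theta(v)$, with equality exactly when $v\in A_r$.

For type (2), equation \eqref{eq-copy} gives
\[
\sigma_t=\chi_{r-1}(u_1)+\chi_{r-1}(u_2)-\chi_{r-2}(w)=\chi_{r-2}(w)\in\{0,1\}.
\]
For type (3) we have $\sigma_t=\chi_{r-1}(a)$, and for type (4) we have $\sigma_t=1-\chi_{r-2}(a)$, where $a$ is the node of the unique pulse. Both values are in $\{0,1\}$.
\end{proof}

\noindent
\textbf{Step 3:} From the recurrence to affine maps.
Put $N=1-k^L$ and $T=\sum_{j\ge1}\kappa_jk^{j-1}$, and define
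\[
f_0(z)=kz,\qquad f_1(z)=kz+N,\qquad f_2(z)=kz+N(2-kT).
\]
As $N\equiv1\pmod k$, these maps satisfy (i). For $u\ge t\ge0$ let
\[
e_{t,u}=\iota_u+\sum_{\substack{0\le s<t\\ \sigma_s=2}}\kappa_{u-s},
\]
and put
\[
B_t=\sum_{i=0}^{L-1}\beta_{t+i}k^i,\qquad R_t=\sum_{u\ge t}e_{t,u}k^{u-t},\qquad y_t=B_t+NR_t.
\]
The sum defining $R_t$ is finite. Let $\varphi_t=1$ if $\sigma_t=2$, and $\varphi_t=0$ otherwise. The periodicity of $(\beta_t)$ and the identity $e_{t+1,u}=e_{t,u}+\varphi_t\kappa_{u-t}$ for $u>t$ yield
\[
B_t=kB_{t+1}+N\beta_t,\qquad R_t=e_{t,t}+k(R_{t+1}-\varphi_tT).
\]
By \eqref{eq-rec} we have $\sigma_t=\beta_t+e_{t,t}$. Together with Lemma~\ref{lem-digits} this gives
\begin{equation}\label{eq-back}
y_t=ky_{t+1}+N(\sigma_t-kT\varphi_t)=f_{\sigma_t}(y_{t+1}).
\end{equation}
Let $x=y_{2L}$ and $y=y_{2L+1}$. Then (ii) holds. Since $L$ is polynomially bounded, the three maps and the numbers $x,y$ can be computed in polynomial time.

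It remains to prove (iii). By \eqref{eq-back} and the uniqueness of predecessors, $x$ lies on a cycle if and only if $y_{2L+P}=y_{2L}$ for some $P\ge1$.

Suppose that $c_j=c_0$ with $j\ge1$. For $r\ge2$ we have $B_{rL}=B_0$. Since all lags are at most $2$, Lemma~\ref{lem-digits} and \eqref{eq-delay} show that $R_{rL}$ is a function of the pair $(A_{r-2},A_{r-1})$, and this function does not depend on $r$. We have $A_{jp}=A_0$ and $A_{jp+1}=A_1$. Therefore $y_{(jp+2)L}=y_{2L}$.

Conversely, suppose that $y_{2L+P}=y_{2L}$ with $P\ge1$. The uniqueness of predecessors implies $\sigma_{t+P}=\sigma_t$ for all $t\ge2L$, and hence also $\sigma_{t+PpL}=\sigma_t$. By Lemma~\ref{lem-digits} we get $A_{Pp+2}=A_2$. Since $h\ge2$, these sets consist of the nodes of depth $2$ in the trees $\mathcal T(i,c_P(i))$ and $\mathcal T(i,c_0(i))$, respectively. Thus $c_P=c_0$. \qed

\subsection{Proof of Theorem~\ref{thm-main}}
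Take $f_0,f_1,f_2,x,y$ from Proposition~\ref{prop-cycle}. The unique predecessor of $x$ is $y$. So $y$ is reachable from $x$ if and only if $x$ lies on a cycle. By Lemma~\ref{lem-ca}, $\Reach(\Z)$ is $\PSPACE$-hard for three maps of slope $k$.

Let $C$ bound $|x|$, $|y|$ and the absolute values of the three constant terms. If $|z|>C$, then $|f_\sigma(z)|>|z|$. Hence every run from $x$ to $y$ stays in $[-C,C]$. Conjugating the instance by $z\mapsto z+C$ preserves the slopes and moves all these runs into $\N$. This proves the lower bound for $\Reach(\N)$.

Membership of $\Reach(\Z)$ in $\PSPACE$ is a special case of \cite{FGH13}. For $\Reach(\N)$ it suffices to show that, if there is a run from $x$ to $y$, then there is one whose values have polynomially many bits. Assume that all slopes are non-zero, and let $C\ge1$ bound $x$, $y$ and the absolute values of all coefficients. A map of negative slope cannot be applied to a value $z>C$, and a map of slope at least $2$ increases such a value. So if $F$ contains no translation $z\mapsto z-m$ with $m>0$, every run from $x$ to $y$ stays in $[0,C]$.

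Now suppose that $F$ contains such a translation, and put $K=(m+1)C$. Let $z_i$ be the first value above $K$ in a run from $x$ to $y$, and let $z_j$ be the next value that is at most $C$. All maps used between $z_i$ and $z_j$ have positive slope. Delete the factors between repeated residues modulo $m$. This leaves fewer than $m$ maps, which still take the residue of $z_i$ to that of $z_j$. Apply these maps, starting from $z_i$. Before each of them, subtract $m$ as long as the current value exceeds $K+m$. Each map lowers a non-negative argument by at most $C$, so all values stay above $K-mC=C\ge z_j$. At the end we subtract $m$ until we arrive at $z_j$. Repeating this for the rest of the run, we obtain a run with all values at most $C(K+m)+C$. \qed

\medskip
The theorem has an immediate translation into matrices.

\begin{corollary}
For integer matrices of the form $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, vector reachability is $\PSPACE$-hard for three generators, and semigroup membership is $\PSPACE$-hard for four generators.
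\end{corollary}

\begin{proof}
The matrix of $z\mapsto az+b$ sends $(z,1)^{\mathsf T}$ to $(az+b,1)^{\mathsf T}$, which gives the first claim. For the second, add the generator $\left(\begin{smallmatrix}0&x\\0&1\end{smallmatrix}\right)$ and ask for $\left(\begin{smallmatrix}0&y\\0&1\end{smallmatrix}\right)$. A product with this value must contain the new generator, and its leftmost occurrence absorbs all factors to its right.
\end{proof}

\section{Discounted sums}

Fix an integer $k\ge3$. The target discounted-sum problem with discount factor $1/k$ is the following:
\begin{description}
\item[Input] A finite set $W\subseteq\Q$ of weights and a target $x\in\Q$.
\item[Question] Are there $w_1,w_2,\ldots\in W$ with $x=\sum_{i\ge1}w_ik^{-i}$?
\end{description}

\begin{theorem}\label{thm-sums}
For every $k\ge3$, this problem is $\PSPACE$-complete, already for $|W|=3$. For $|W|=2$ it belongs to $\coNP$.
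\end{theorem}

\begin{proof}
After scaling, $x$ and all weights are integers. Consider the maps $z\mapsto kz-w$ for $w\in W$. The run from $x$ that uses $w_1,w_2,\dots$ has the $n$-th value $k^n\bigl(x-\sum_{i\le n}w_ik^{-i}\bigr)$. This sequence is bounded if and only if $x=\sum_{i\ge1}w_ik^{-i}$, and then its absolute values are at most $\max_{w\in W}|w|$. So the answer is positive if and only if there is a run from $x$ to a cycle within this bound. This can be checked in polynomial space.

For the lower bound take $W=\{-f_0(0),-f_1(0),-f_2(0)\}$ and $x$ from Proposition~\ref{prop-cycle}. By the uniqueness of predecessors, a run that ends on a cycle lies entirely on that cycle. Hence the answer is positive if and only if $x$ lies on a cycle, and Lemma~\ref{lem-ca} applies.

If $|W|=2$, an affine change of the target reduces to $W=\{0,1\}$. The answer is then positive if and only if $0\le x\le1/(k-1)$ and the fractional part of $k^ix$ is at most $1/(k-1)$ for all $i\ge1$. This condition is necessary because all tails of the sum lie in $[0,1/(k-1)]$. It is sufficient because it bounds each base-$k$ digit of $x$ by $\lfloor k/(k-1)\rfloor=1$. If $x$ has denominator $q$ and some $i$ violates the condition, then so does some $i\le q$. Such an $i$ can be guessed in binary and checked by modular exponentiation.
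\end{proof}

\section{Reachability in the presence of a translation}

A translation is \emph{non-trivial} if it is not the identity. A composition of slope $1$ can only involve maps of slope $\pm1$. So the monoid generated by $F$ contains a non-trivial translation if and only if $F$ contains one or $F$ contains two different reflections.

\begin{theorem}\label{thm-translation}
Restricted to sets $F$ that generate a non-trivial translation, $\Reach(\Z)$ is $\NP$-complete.
\end{theorem}

Runs may still need exponentially many steps that are not translations. For example, let $q$ be a prime, let $a\ge2$ and $0<y<q$, and take $F=\{z\mapsto az,\ z\mapsto z-q\}$. A run from $1$ to $y$ has to use the first map $j$ times for some $j$ with $a^j\equiv y\pmod q$. We therefore compress words modulo the length of the translation.

\subsection{Compressing words modulo $m$}
Let $m\ge1$, and let $w=g_1\cdots g_n$ be a word in which $g_i$ has slope $a_i$. For $0\le i\le n$ put
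\[
m_i=m/\gcd(m,a_{i+1}\cdots a_n).
\]
This is the additive order of $a_{i+1}\cdots a_n$ in $\Z/m\Z$. Hence $m_n=m$ and $m_{i-1}=m_i/\gcd(m_i,a_i)$. The value of $g_{i+1}\cdots g_n$ modulo $m$ depends only on the argument modulo $m_i$. We call step $i$ \emph{critical} if $\gcd(m_i,a_i)>1$. There are at most $\log_2m$ critical steps.

\begin{lemma}\label{lem-compress}
There is a straight-line program of size polynomial in $\log m$ for a word $w'$ that uses only letters of $w$ and induces the same map on $\Z/m\Z$ as $w$.
\end{lemma}

\begin{proof}
On a maximal block of non-critical steps, $m_i$ has a constant value $\mu$, and all maps of the block are invertible modulo $\mu$. They generate a group of at most $m^2$ permutations of $\Z/\mu\Z$. By Theorem~\ref{thm-bs}, the block agrees modulo $\mu$ with a word over the same letters that has a straight-line program of size $O((1+\log m)^3)$. Replace the blocks by these words from left to right. At each replacement, the part to the right of the block is still unchanged, and its value modulo $m$ depends only on the argument modulo $\mu$. So the induced map on $\Z/m\Z$ stays the same. There are at most $1+\log_2m$ blocks.
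\end{proof}

\subsection{Proof of Theorem~\ref{thm-translation}}
If $F$ consists of translations, the problem is the subset sum problem with repetitions, which is $\NP$-hard; see \cite{Fre13}.

For the upper bound, assume that no slope is zero. After adding the composition of two reflections, if necessary, $F$ contains a translation $z\mapsto z+m$ with $m\ne0$. After conjugating by $z\mapsto-z$, if necessary, we have $m>0$. It then suffices to reach some $y'\le y$ with $y'\equiv y\pmod m$.

\medskip\noindent
\textbf{Step 1:} Certificates.
A \emph{short word} is a word given as a list of maps with binary encoded multiplicities, where only translations may have multiplicity greater than one. It can be evaluated exactly in polynomial time. We use three kinds of certificates.
\begin{enumerate}[(a)]
\item A short word $u$ with $u(x)=y$.
\item A map $g\in F$ of negative slope and straight-line programs for words $u,v$ with $v(g(u(x)))\equiv y\pmod m$.
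\item A short word $u$, a map $g\in F$ of slope $a>0$, and a straight-line program for a word $v$ over maps of positive slope. With $z=u(x)$ and $\alpha$ the slope of $v$, we require
\[
g(z)<z,\qquad \gcd\bigl(a,\,m/\gcd(m,\alpha)\bigr)=1,\qquad v(g(z))\equiv y\pmod m.
\]
\end{enumerate}
All three can be checked in polynomial time, since $\alpha$ is only needed modulo $m$.

\medskip\noindent
\textbf{Step 2:} A certificate yields a run.
This is clear for (a). For (b), insert $j$ copies of $z\mapsto z+m$ in front of the last map of negative slope in the word $ugv$. This preserves the result modulo $m$ and lowers it by at least $jm$.

For (c), let $\mu=m/\gcd(m,\alpha)$. The map $g$ permutes $\Z/\mu\Z$, so $g^j(z)\equiv g(z)\pmod\mu$ for infinitely many $j$. For these $j$ we have $v(g^j(z))\equiv y\pmod m$. From $g^{j+1}(z)-g^j(z)=a^j(g(z)-z)\le-1$ we see that $g^j(z)$ tends to $-\infty$. Since $\alpha>0$, so does $v(g^j(z))$.

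\medskip\noindent
\textbf{Step 3:} A run yields a certificate of polynomial size.
Let $z_0,\dots,z_n$ be a shortest run from $x$ to $y$, with word $w=g_1\cdots g_n$. If $w$ contains a map of negative slope, Lemma~\ref{lem-compress} gives a certificate of kind (b). So let all slopes in $w$ be positive.

If $F$ contains a translation $g$ with $g(0)<0$, we take the empty word for $u$ and compress the word $g^{m-1}w$ to obtain $v$. This is a certificate of kind (c). From now on, assume that there is no such translation.

Let $C\ge1$ bound $|x|$, $|y|$ and the absolute values of all coefficients. No letter of $w$ decreases a value above $C$, so all $z_i$ are at most $C$. Since the run is shortest, every step is either \emph{ascending} ($z_i>z_{i-1}$) or \emph{descending} ($z_i<z_{i-1}$). Let $i$ be the first step that is descending and not critical. If there is none, put $i=n+1$.

We claim that $g_1\cdots g_{i-1}$ has the same effect on $x$ as a short word $u$ of polynomial size. This prefix contains at most $\log_2m$ descending steps. If $Z\ge C$, then one step from a value at least $-Z$ leads to a value at least $-2CZ$. Hence $z_0,\dots,z_{i-1}$ lie in an interval of length $D=C+C(2C)^{\log_2m}$, and $\log D$ is polynomial in the input length.

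Consider a maximal stretch of ascending steps in the prefix and a map $g$ of slope $a\ge2$. The function $\Delta(z)=g(z)-z$ is increasing and satisfies $\Delta(g(z))=a\Delta(z)$. So the increment at least doubles from one use of $g$ in the stretch to the next. All increments lie between $1$ and $D$, and therefore $g$ is used at most $1+\log_2D$ times in the stretch. It follows that the prefix has only polynomially many steps that are not translations. The translations between two such steps commute, and each is used at most $D$ times there. This proves the claim.

If $i=n+1$, then $u$ is a certificate of kind (a). Otherwise let $g=g_i$, and let $v$ be obtained from $g_{i+1}\cdots g_n$ by Lemma~\ref{lem-compress}. The slope $\alpha$ of $v$ is congruent to $a_{i+1}\cdots a_n$ modulo $m$, so $m/\gcd(m,\alpha)=m_i$. Step $i$ is descending and not critical, and hence $(u,g,v)$ is a certificate of kind (c). \qed

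\section{Open problems}

We close with some cases that our arguments do not cover.
\begin{itemize}
\item Is $\Reach(\Z)$ hard for $\PSPACE$ if all maps have slope $2$? Our reduction needs three constant terms that are incongruent modulo the slope.
\item What is the complexity for two maps? For a common slope $k$ with $|k|\ge3$, we do not know whether the bound $\Sigma_2^p$ is tight. For two arbitrary slopes we have no upper bound below $\PSPACE$.
\item Does Theorem~\ref{thm-translation} also hold over $\N$? Its proof passes through very small negative values.
\item A set of digits is \emph{basic} for the base $k$ if every integer has a unique finite expansion with these digits \cite{Mat82}. Is it $\PSPACE$-complete to recognise basic digit sets? A reduction would have to control the backward runs from all integers, whereas ours controls only one.
\end{itemize}

\end{document}
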